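\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\VV{\mathbb{V}}
\newcommand\LL{\mathbb{L}}
\newcommand\DD{\mathbb{D}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Ku{\mathcal{L}}
\newcommand\mm{\mathfrak{m}}
\newcommand\Art{\mathbf{Art}}
\newcommand\Ohat{\widehat{\mathcal{O}}}
\DeclareMathOperator\Def{Def}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ker{Ker}
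\DeclareMathOperator\ad{ad}

\title{Singularities of representation varieties at variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Representation Varieties, Fundamental Groups, Deformation Theory, Variations of Hodge Structure, Perverse Sheaves}

\begin{document}

\begin{abstract}
By a theorem of Lefèvre, the representation variety of the fundamental group of a smooth complex variety has a weighted-homogeneous singularity at the monodromy of a polarizable variation of Hodge structure. We turn this theorem into a classification. Up to a smooth factor, every weighted-homogeneous singularity with positive weights occurs for a suitable linear algebraic group, a quasi-projective surface, and a variation of geometric origin with unipotent monodromy at infinity. For irreducible representations into $GL_n$, we show that an Artin algebra defined over $\QQ$ occurs if and only if it admits a positive grading. The proof encodes the equations in the deformations of an intersection complex on a toric variety, then converts this complex into a local system by a twisted Radon transform.
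\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fundamental groups of algebraic varieties}
Let $\Gamma$ be a finitely presented group and $G$ a linear algebraic group over $\CC$. We write $\Ohat_\rho$ for the completed local ring of the scheme $\Hom(\Gamma,G)$ at a representation $\rho$. A complete local $\CC$-algebra $O$ \emph{occurs at $\rho$} if
\begin{equation*}
\Ohat_\rho\simeq O[[t_1,\dots,t_s]]\quad\text{for some } s\geq 0 .
\end{equation*}
As is customary for universality statements \cite{Vakil}, smooth factors are thus ignored.

When $\Gamma$ is arbitrary, Kapovich and Millson \cite{KM} showed that every singularity defined over $\QQ$ occurs. When $\Gamma=\pi_1(X,x)$ for a smooth connected complex variety $X$, Hodge theory imposes restrictions. We determine exactly what these restrictions are at the points coming from variations of Hodge structure (VHS).

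\subsection{Singularities of representation varieties}
We call $O$ \emph{weighted-homogeneous} if
\begin{equation}\label{eq:cone}
O\simeq\CC[[x_1,\dots,x_m]]/(f_1,\dots,f_r),
\end{equation}
where each $x_i$ has an integer weight $w_i>0$ and each $f_j$ is a polynomial, homogeneous of some weight $d_j>0$.

For compact Kähler $X$ and $\rho$ coming from a VHS, Goldman and Millson \cite{GM} obtained such a presentation with $w_i=1$ and $d_j=2$. Eyssidieux and Simpson \cite{ES} then put a mixed Hodge structure on $\Ohat_\rho$. For non-compact $X$ and $\rho$ of finite image, Kapovich and Millson \cite{KM} obtained $w_i\leq 2$ and $d_j\leq 4$. Extensions under unitarity assumptions are due to Pridham \cite{Pridham} and to Cao, Deng, Hacon and P\u{a}un \cite[Remark~5.24]{CDHP}. Lefèvre \cite[Theorem~1.1]{Lefevre} constructed a mixed Hodge structure on $\Ohat_\rho$ for every admissible variation of mixed Hodge structure with unipotent monodromy at infinity, and derived equations by splitting its weight filtration. In the mixed case variables of weight zero are allowed, so the shape of these equations does not constrain the abstract ring. In the pure case the result reads as follows.

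\begin{theorem*}[{Lefèvre \cite[Theorems~1.3 and 1.4]{Lefevre}}]
Let $\VV$ be a polarizable real VHS on $X$ with unipotent monodromy at infinity. Suppose that its monodromy $\rho$ takes values in a real algebraic group $G\subset GL(\VV_x)$ for which $\ad_\rho\subset\End(\VV)$ is a sub-VHS. Then the ring $\Ohat_\rho$ attached to $G_\CC$ is weighted-homogeneous.
\end{theorem*}

The most general result in this direction is that of Bakker, Brunebarbe and Tsimerman \cite[\S~4]{BBT}, who put mixed Hodge or twistor structures on the deformation rings of local systems over any connected algebraic space. All these theorems give necessary conditions. On the side of examples, de Jong, Esnault and Groechenig \cite{dJEG} found irreducible local systems that are rigid but not cohomologically rigid, hence non-reduced deformation rings. We do not know of a converse to the theorem above in the literature, and our purpose is to prove one.

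We say that $\rho:\pi_1(X,x)\to G(\CC)$ is a \emph{Hodge representation} if, for some faithful representation of $G$, the associated local system $\VV$ underlies a polarizable complex VHS with unipotent monodromy at infinity and $\ad_\rho\subset\End(\VV)$ is a sub-VHS.

\begin{theorem}\label{thm:main}
For a complete noetherian local $\CC$-algebra $O$ with residue field $\CC$, the following are equivalent:
\begin{enumerate}
\item $O$ is weighted-homogeneous;
\item $O$ occurs at a Hodge representation of the fundamental group of a smooth variety;
\item $O$ occurs at a Hodge representation of geometric origin of the fundamental group of a smooth quasi-projective surface.
\end{enumerate}
In \textup{(3)} the surface can be chosen to depend only on the weights $w_i,d_j$ of a minimal presentation~\eqref{eq:cone}.
\end{theorem}

The implication $(2)\Rightarrow(1)$ is essentially Lefèvre's theorem. The new one is $(1)\Rightarrow(3)$.

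\subsection{Deformations via perverse sheaves}
Fundamental groups of smooth varieties are hard to build to order, but perverse sheaves are more flexible. A deformation of a local system induces a deformation of its intersection complex only if certain products of logarithms of local monodromies keep constant rank. Adding boundary strata to a variety therefore adds equations to a deformation ring. With toric boundary strata these equations can be computed, and they turn out to be very general.

To return to local systems we use a higher-dimensional form of Katz's middle convolution \cite{Katz}. On the line it is known that this operation respects deformations with fixed local data \cite{Katz,Arinkin}. We need to control all deformations. Our tools are the Fourier transform of monodromic sheaves \cite{Brylinski,KS} and the principle of generic vanishing on tori, due to Gabber and Loeser \cite{GL}.

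\subsection{Results}
The passage to local systems is carried out in \S~\ref{sec:radon}. The deformation functors in the statement are recalled in \S~\ref{sec:reminder}.

\begin{theorem}\label{thm:transfer}
Let a finite group $F$ act on a smooth connected variety $U$. Let $P$ be a simple perverse sheaf with support $U$, equipped with an $F$-equivariant structure. There exist a smooth connected affine variety $X$ with an action of $F$, an irreducible local system $\VV$ on $X$ with an $F$-equivariant structure, and an equivariant isomorphism
\begin{equation*}
\Def_\VV\simeq\Def_P\times\widehat{E},
\end{equation*}
where $\widehat E$ is the formal neighborhood of $0$ in a finite-dimensional representation $E$ of $F$. If $P$ is of geometric origin, so is $\VV$.
\end{theorem}

In \S~\ref{sec:toric} we realize every finite-dimensional positively graded $\QQ$-algebra, together with any finite group of graded automorphisms, by a perverse sheaf. This already gives a classification for the general linear group.

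\begin{theorem}\label{thm:GL}
Let $A$ be a local Artin $\QQ$-algebra with residue field $\QQ$. Then $A\otimes\CC$ occurs at an irreducible Hodge representation $\pi_1(X,x)\to GL_n(\CC)$, for some $n$ and some smooth quasi-projective surface $X$, if and only if $A$ has a grading $A=\bigoplus_{j\geq0}A_j$ with $A_0=\QQ$.
\end{theorem}

In \S~\ref{sec:equivariant} we write any weighted-homogeneous singularity as a space of equivariant maps between two Artin algebras. The proofs are completed in \S~\ref{sec:application}.

The group produced in Theorem~\ref{thm:main} is $GL_n(B)\rtimes F$, with $B$ a finite-dimensional commutative algebra and $F$ finite. It is not reductive in general, and the theorem becomes false if $G$ is required to be connected reductive (\S~\ref{sec:consequences}). We do not determine which singularities of positive dimension occur for $GL_n$.

\section{Reminder on perverse sheaves}\label{sec:reminder}

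Varieties are separated and defined over $\CC$. Complexes of sheaves have complex coefficients and are algebraically constructible. Functors are derived, and $\DD$ is Verdier duality. We write $\Art$ for the category of local Artin $\CC$-algebras $(R,\mm_R)$ with residue field $\CC$. For $\chi\in R^\times$, let $\Ku_\chi$ be the rank one $R$-local system on $\Gm$ with monodromy $\chi$. For $\gamma\in(\CC^\times)^r$, put $\Ku_\gamma=\Ku_{\gamma_1}\boxtimes\dots\boxtimes\Ku_{\gamma_r}$.

\emph{Geometric origin} is meant as in \cite[6.2.4]{BBD}. This property is inherited by the simple constituents of the results of the six operations, and it holds for local systems with finite monodromy. A semisimple local system of geometric origin on a smooth variety has quasi-unipotent monodromy at infinity and underlies a polarizable complex VHS, by \cite{Saito} and \cite[1.13]{Deligne}.

\subsection{Deformation functors}
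Let $P$ be a simple perverse sheaf on $U$. A \emph{deformation} of $P$ over $R\in\Art$ is a perverse sheaf $\mathcal P$ with an action of $R$ such that $\mathcal P/\mm_R\mathcal P\simeq P$ and $\mathcal P$ has length $\dim R$. The length condition expresses flatness over $R$. Isomorphism classes of deformations form a functor $\Def_P$. It depends only on the category $\langle P\rangle$ of successive extensions of $P$. Schur's lemma and induction on the length give $\End_R(\mathcal P)=R$.

If $U$ is smooth and $P=\VV[\dim U]$ for a local system $\VV$ with irreducible monodromy $\rho$ in $GL_n$, we get the usual functor $\Def_\VV$ of deformations up to conjugation. It is pro-representable, and $\Ohat_\rho$ is a power series ring over the ring that pro-represents it.

If $P$ is equivariant under a finite group $F$, then $F$ acts on $\Def_P$. For a finite-dimensional representation $E$ of $F$, put $\widehat E(R)=E\otimes\mm_R$. A \emph{stabilization} of a functor $\Phi$ with an action of $F$ is a functor equivariantly isomorphic to some $\Phi\times\widehat E$.

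Let $j$ be an open immersion into $U$ with $j^*P\neq0$. Every object of $\langle P\rangle$ is the intermediate extension of its restriction. If $\mathcal P'$ is a deformation of $j^*P$, then $j_{!*}\mathcal P'$ contains $P$ with multiplicity $\dim R$, and its other constituents are supported on the boundary. Hence
\begin{equation}\label{eq:subfunctor}
\Def_P(R)=\{\mathcal P'\in\Def_{j^*P}(R)\mid j_{!*}\mathcal P'\text{ has length }\dim R\}.
\end{equation}

\begin{lemma}\label{lem:invariance}
The following operations do not change $\Def_P$:
\begin{enumerate}
\item tensor product with a local system of rank one;
\item shifted pull-back to a locally trivial bundle of affine spaces;
\item restriction to the complement of a closed subset $i:Z\to U$ such that $i^*P\in{}^pD^{\leq-2}$ and $i^!P\in{}^pD^{\geq2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each operation is exact and preserves $\Hom$ and $\operatorname{Ext}^1$ between objects of $\langle P\rangle$, so it induces an equivalence on the categories of successive extensions. In (2) this holds because the fibers are contractible. In (3) the fiber of the restriction map on $R\Hom(\mathcal P_1,\mathcal P_2)$ is $R\Hom(i^*\mathcal P_1,i^!\mathcal P_2)$, which lies in degrees $\geq4$.
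\end{proof}

\subsection{Removing a divisor}
Let $h$ be a regular function on $U$ and $j$ the inclusion of $\{h\neq0\}$. We denote by $\psi_h$ the functor of unipotent nearby cycles, normalized to be exact on perverse sheaves, and by $N$ the logarithm of its monodromy. The functor $j_!$ is exact, and the kernel of $j_!\mathcal P'\to j_{!*}\mathcal P'$ is the kernel of $N$ on $\psi_h\mathcal P'$.

\begin{lemma}\label{lem:divisor}
Assume $j^*P\neq0$. If $\psi_hP=0$, then $\Def_P=\Def_{j^*P}$. If $\psi_hP$ is simple, then
\begin{equation*}
\Def_P\times\widehat\CC\longrightarrow\Def_{j^*P},\qquad(\mathcal P,\varepsilon)\longmapsto j^*\mathcal P\otimes_Rh^*\Ku_{\exp\varepsilon}
\end{equation*}
is an isomorphism.
\end{lemma}

\begin{proof}
In the first case $j_!=j_{!*}$ on $\langle j^*P\rangle$, and \eqref{eq:subfunctor} applies. In the second case let $\mathcal P'\in\Def_{j^*P}(R)$. Then $\psi_h\mathcal P'$ is a deformation of $\psi_hP$, so $N$ acts on it by a scalar $\nu\in\mm_R$. As $j_!j^*P$ has length $2$, the length of $j_{!*}\mathcal P'$ is $2\dim R-\operatorname{length}(\Ker N)$. By \eqref{eq:subfunctor}, $\mathcal P'$ comes from $\Def_P$ exactly when $\nu=0$. Twisting by $h^*\Ku_{\exp\varepsilon}$ replaces $\nu$ by $\nu+\varepsilon$, so exactly one twist of $\mathcal P'$ has this property.
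\end{proof}

\subsection{Generic twists}
We need the following form of the generic vanishing theorem of \cite{GL}.

\begin{lemma}\label{lem:generic}
Fix $r$, and consider finitely many triples $(p:Y\to S,\ v:Y\to\Gm^r,\ M)$, where $(v,p):Y\to\Gm^r\times S$ is finite and $M$ is a constructible complex on $Y$. There is a tuple $\gamma$ of roots of unity different from $1$ such that, for each triple,
\begin{equation*}
p_!(M\otimes v^*\Ku_\gamma)\longrightarrow p_*(M\otimes v^*\Ku_\gamma)
\end{equation*}
is an isomorphism.
\end{lemma}

\begin{proof}
By the projection formula we may assume $Y=\Gm^r\times S$. Factor the inclusion into $(\PP^1)^r\times S$ as $j_r\circ\dots\circ j_1$, where $j_k$ compactifies the coordinate $t_k$. Put $M_0=M$ and $M_k=j_{k!}(M_{k-1}\otimes t_k^*\Ku_{\gamma_k})$. The monodromies of the nearby cycles of $M_{k-1}$ along $t_k=0$ and $t_k=\infty$ have finitely many eigenvalues. We can therefore choose $\gamma_1,\gamma_2,\dots$ in turn so that, for all triples, $M_{k-1}\otimes t_k^*\Ku_{\gamma_k}$ has no unipotent nearby cycles there. Then $j_{k!}$ and $j_{k*}$ agree on it. The later twists are locally constant on the target of $j_k$, so they commute with both functors. Hence the $!$-extension and the $*$-extension of $M\otimes\Ku_\gamma$ to $(\PP^1)^r\times S$ agree, and this space is proper over $S$.
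\end{proof}

\section{The twisted Radon transform}\label{sec:radon}

This section is the proof of Theorem~\ref{thm:transfer}. We may replace $(U,P)$ by any pair whose deformation functor is a stabilization of $\Def_P$. All the operations used preserve geometric origin.

\subsection{Reduction to a variety finite over a torus}
By the Jouanolou--Thomason trick \cite[4.4]{Weibel}, there is a bundle of affine spaces over $U$ with affine total space. We take it of rank at least $2$. The fiber product over $U$ of its translates by $F$ is affine and carries an action of $F$. By Lemma~\ref{lem:invariance} we may thus assume that $U$ is affine, of dimension $d\geq2$.

Embed $U/F$ as a closed subvariety of $\mathbb A^r$, and let $u_1,\dots,u_r$ be the pull-backs to $U$ of a general system of affine coordinates. Write $P$ as the intermediate extension of an irreducible local system on a dense open subset $U^\circ$. By Bertini's theorem $H=\{u_1=0\}$ is transverse to a Whitney stratification adapted to $P$. So $\psi_{u_1}P=P|_H[-1]$, and this is the intermediate extension of its restriction to $H\cap U^\circ$. It is simple, because $H\cap U^\circ$ is irreducible and $\pi_1(H\cap U^\circ)\to\pi_1(U^\circ)$ is surjective \cite[Theorem~1.1]{FL}. By Lemma~\ref{lem:divisor} we may remove $H$, and then in the same way the other hypersurfaces $\{u_k=0\}$.

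From now on $u=(u_1,\dots,u_r):U\to\Gm^r$ is a finite $F$-invariant morphism.

\subsection{The linear system}
Embed $U$ equivariantly as a closed subvariety of a representation of $F$. Let $W\subset\mathcal O(U)$ be the space of restrictions of polynomials of degree at most $2d+3$, and put $w=\dim W$. Any $2d+4$ distinct points of $U$ impose independent conditions on $W$. For a linear subspace $\Lambda\subset W$ define
\begin{equation*}
\pi_\Lambda:\Gm\times U\longrightarrow\Lambda^*,\qquad(t,x)\longmapsto\bigl(f\mapsto tf(x)\bigr).
\end{equation*}
The map $\pi_W$ is a locally closed immersion. We call $\Lambda$ \emph{large} if its codimension is at most $d+1$.

\begin{lemma}\label{lem:large}
If $\Lambda$ is large, then $\pi_\Lambda$ is injective on a dense open subset and is quasi-finite over $\Lambda^*\setminus\{0\}$.
\end{lemma}

\begin{proof}
Call a pair of distinct points of $U$ bad if it does not impose two independent conditions on $\Lambda$. If there were $d+2$ disjoint bad pairs, the image of $\Lambda$ under the surjective evaluation map $W\to\CC^{2d+4}$ would have codimension at least $d+2$. So a maximal family of disjoint bad pairs has a finite union $\Sigma$. The map $\pi_\Lambda$ is injective on $\Gm\times(U\setminus\Sigma)$, and a fiber over a non-zero point has at most $1+|\Sigma|$ elements.
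\end{proof}

Let $Y=\{(x,f)\in U\times W\mid f(x)\neq0\}$, with its projection $p:Y\to W$. Put $v(x,f)=(u(x),f(x))\in\Gm^{r+1}$, so that $(v,p)$ is finite. For $\gamma=(\alpha,\chi)\in(\CC^\times)^r\times\CC^\times$ define
\begin{equation*}
M_\gamma=(P\boxtimes\CC_W)|_Y\otimes v^*\Ku_\gamma,\qquad K=p_!M_\gamma,\qquad Q=K[w].
\end{equation*}
These complexes are $F$-equivariant. All the $M_\gamma$ are constructible for a single stratification of $Y$. By generic topological triviality \cite[5.1]{Verdier}, there is a Whitney stratification of $W$ with connected strata for which $K$ is constructible for every $\gamma$.

For each stratum $S$ of codimension one, fix a large subspace $\Lambda_S\subset\overline S$ that meets $S$, whenever there is one. We now choose $\gamma$ by applying Lemma~\ref{lem:generic} to the following finite list.
\begin{enumerate}
\item[(a)] The triple $(p,v,P\boxtimes\CC_W)$, and its restriction to the fiber $Y_f$ over one point $f$ of each stratum.
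\item[(b)] The triples $(p,v,P\boxtimes j_*h^*\mathbb J)$. Here $h$ is an irreducible equation of the closure of a stratum of codimension one, $j$ is the inclusion of $\{h\neq0\}$ in $W$, and $\mathbb J$ is the non-trivial unipotent local system of rank $2$ on $\Gm$.
\item[(c)] The triples $\bigl(\pi_\Lambda,\ (t,x)\mapsto(u(x),t^{-1}),\ \CC[1]\boxtimes P\bigr)$, where $\Lambda$ is $W$ or one of the $\Lambda_S$.
\end{enumerate}

\subsection{The transform as a perverse sheaf}
Suitably shifted, the Fourier--Sato transform is an equivalence between the categories of monodromic perverse sheaves on a vector space and on its dual. These categories are stable under extensions. The transform identifies singular supports, under the identification of the two cotangent bundles. For vector bundles, it commutes with base change and with direct images with proper supports along the base. It turns direct image with proper supports by a linear map into inverse image by the transpose. See \cite[\S~3.7, 5.5.5, 10.3.18]{KS} and \cite{Brylinski}.

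On the line, since $\chi\neq1$, it exchanges the extensions by zero of $\Ku_{\chi^{-1}}[1]$ and $\Ku_\chi[1]$. Apply these rules over the base $U$ to the evaluation map $\Lambda\times U\to\CC\times U$ and its transpose, then push forward along $U$. We obtain, for every $\Lambda\subset W$, that
\begin{equation}\label{eq:fourier}
K|_\Lambda[\dim\Lambda]\ \text{ is the transform of }\ \pi_{\Lambda!}P',\qquad\text{where }P'=\Ku_{\chi^{-1}}[1]\boxtimes(P\otimes u^*\Ku_\alpha).
\end{equation}

\begin{proposition}\label{prop:Q}
With this choice of $\gamma$:
\begin{enumerate}
\item For $\Lambda$ as in \textup{(c)}, the complex $K|_\Lambda[\dim\Lambda]$ is a simple perverse sheaf. In particular $Q$ is one.
\item $\Def_Q$ is a stabilization of $\Def_P$.
\item The complexes $Q$ and $\DD Q$ are concentrated in degree $-w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\pi_{\Lambda!}P'=\pi_{\Lambda*}P'$ by (c). The stalk of this complex at $0$ vanishes, because $R\Gamma_c(\Gm,\Ku_{\chi^{\pm1}})=0$. Dually its costalk vanishes. So it suffices to prove simplicity over $\Lambda^*\setminus\{0\}$. There, by Lemma~\ref{lem:large} and Zariski's main theorem, $\pi_\Lambda=\nu\circ\iota$, where $\iota$ is a dense open immersion and $\nu$ is finite and birational onto its image. As $\nu_*$ is conservative, $\iota_!P'=\iota_*P'$. This is therefore the simple perverse sheaf $\iota_{!*}P'$, and its direct image by $\nu$ is simple. Now use \eqref{eq:fourier}.

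(2) The functor $\pi_{W!}$ is fully faithful on derived categories, so \eqref{eq:fourier} gives $\Def_Q=\Def_{P'}$. Lemma~\ref{lem:invariance}, and Lemma~\ref{lem:divisor} applied to $\CC[1]\boxtimes P$ on $\mathbb A^1\times U$, give $\Def_{P'}=\Def_P\times\widehat\CC$. All the functors involved commute with $F$.

(3) The variety $Y_f$ is affine. By Artin vanishing, the perverse sheaf $M_\gamma|_{Y_f}$ has cohomology in degrees $\leq0$ and compactly supported cohomology in degrees $\geq0$. At the points $f$ chosen in (a) these agree, so both are concentrated in degree $0$. The second is the stalk of $K$. Since $p_!M_\gamma=p_*M_\gamma$, the dual of the first is the stalk of $(\DD Q)[-w]$. Each stratum contains one of these points.
\end{proof}

\subsection{The transform as a local system}
By Proposition~\ref{prop:Q}(3) the support of $Q$ is $W$. Let $X$ be the largest open subset on which $K$ is locally constant. It is $F$-stable, $\VV=K|_X$ is irreducible, and $Q$ is the intermediate extension of $\VV[w]$. Local systems extend across subsets of codimension $2$, so $W\setminus X$ is the union of the closures of some strata $S_1,\dots,S_m$ of codimension one. In particular $X$ is affine. Let $h_i$ be an irreducible equation of $\overline{S_i}$, and put $W^\circ=X\cup S_1\cup\dots\cup S_m$. This set is open, and its complement has codimension at least $2$.

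\begin{lemma}\label{lem:psi}
On $W^\circ$, each $\psi_{h_i}Q$ is simple or zero.
\end{lemma}

\begin{proof}
Write $S=S_i$ and $h=h_i$. Let $T$ be the monodromy around $S$, acting on a nearby fiber $V$ of $\VV$. The stalk of $K$ at a point of $S$ is $V^T$.

Consider the complex $M_\gamma\otimes p^*j_*h^*\mathbb J$. By the projection formula its image under $p_!$ is $K\otimes j_*h^*\mathbb J$. By the Künneth formula the complex is the $*$-extension of its restriction to $\{h\circ p\neq0\}$. Its image under $p_*$ is thus $j_*(j^*K\otimes h^*\mathbb J)$, by (a). So (b) gives
\begin{equation*}
K\otimes j_*h^*\mathbb J\simeq j_*(j^*K\otimes h^*\mathbb J).
\end{equation*}
Taking $H^0$ of the stalks at a point of $S$, we get $\dim V^T=\dim(V\otimes J)^T$, where $J$ is the fiber of $\mathbb J$. A unipotent Jordan block of $T$ of size $b$ contributes $1$ to the left side and $\min(b,2)$ to the right side. Hence all unipotent blocks have size $1$, and $\psi_hQ=K|_S[w-1]$ on $W^\circ$.

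As $K$ is not locally constant along $S$, the conormal variety of $\overline S$ is a component of the singular support of $Q$. It therefore corresponds to a component of the singular support of $\pi_{W!}P'$. The latter is the conormal variety of some $Z\subset W^*$ with $\dim Z\leq d+1$. The conormal spaces of $Z$ at its smooth points are then large subspaces of $W$. They lie in $\overline S$ and their union is dense in it, so one of them meets $S$. Consequently $\Lambda_S$ has been defined. By Proposition~\ref{prop:Q}(1), the local system $K|_S$ is irreducible or zero on the open subset $\Lambda_S\cap S$ of $\Lambda_S$. It is then irreducible or zero on $S$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:transfer}]
By Proposition~\ref{prop:Q}(3) and Lemma~\ref{lem:invariance}(3), restriction to $W^\circ$ does not change $\Def_Q$. In $W^\circ$ the divisors $S_i$ are disjoint, and we remove them one at a time using Lemmas~\ref{lem:divisor} and~\ref{lem:psi}. Let $I$ be the set of indices $i$ with $K|_{S_i}\neq0$. We obtain an isomorphism
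\begin{equation*}
\Def_Q\times\widehat{\CC^I}\longrightarrow\Def_\VV,\qquad(\mathcal Q,(\varepsilon_i))\longmapsto\mathcal Q|_X[-w]\otimes\bigotimes_{i\in I}h_i^*\Ku_{\exp\varepsilon_i}.
\end{equation*}
It is equivariant, since $F$ permutes the $h_i$, $i\in I$, up to constants. We conclude with Proposition~\ref{prop:Q}(2).
\end{proof}

\section{Intersection complexes on toric varieties}\label{sec:toric}

\subsection{Product systems}
For a monic polynomial $\varphi$ of degree $n$ over a $\QQ$-algebra, let $p_j(\varphi)$ be the $j$-th power sum of its roots, with $p_0(\varphi)=n$. For an integer $a>0$ put $\varphi^{[a]}(t)=(-a)^{-n}\varphi(-at)$. Then
\begin{equation*}
p_j(\varphi\varphi')=p_j(\varphi)+p_j(\varphi'),\qquad p_j(\varphi^{[a]})=(-a)^{-j}p_j(\varphi).
\end{equation*}

\begin{definition}
A \emph{product system} consists of a finite family $(\varphi_i)_{i\in I}$ of monic polynomials of degrees $n_i>0$ with indeterminate coefficients, and of finitely many relations
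\begin{equation}\label{eq:relation}
\varphi_{i_0}=\varphi_{i_1}^{[a_1]}\cdots\varphi_{i_k}^{[a_k]},
\end{equation}
where $i_0,\dots,i_k$ are distinct and $n_{i_0}=n_{i_1}+\dots+n_{i_k}$. The \emph{cone} of this relation is spanned in $\RR^I$ by the vectors $a_le_{i_0}+e_{i_l}$, $1\leq l\leq k$. We require that the cones of two different relations meet only at $0$.

The \emph{ring} of the system is the $\QQ$-algebra generated by the coefficients, subject to the relations. It is graded by giving weight $j$ to the coefficient of $t^{n_i-j}$ in $\varphi_i$. An \emph{action} of $F$ on the system is an action on $I$ preserving the degrees and the set of relations.
\end{definition}

The next proof uses identities between sums of powers, as in the Prouhet--Tarry--Escott problem, to isolate one weight at a time.

\begin{proposition}\label{prop:system}
Let $A=\bigoplus_{j\geq0}A_j$ be a finite-dimensional commutative graded algebra with $A_0=\QQ$, on which a finite group $F$ acts by graded automorphisms. Then $A$ is equivariantly isomorphic to the ring of a product system with an action of $F$.
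\end{proposition}

\begin{proof}
Choose $s\geq1$ with $A_{>s}=0$ and put $D=2s$. For $1\leq n\leq D$, choose a finite $F$-stable set $S_n\subset A_1\times\dots\times A_n$ on which no non-zero polynomial function of degree $\leq D$ vanishes identically. Let $I_0$ be the disjoint union of the $S_n$. For $i=(b_1,\dots,b_n)\in S_n$, put $n_i=n$, and let $\overline\varphi_i\in A[t]$ be the monic polynomial of degree $n$ with $p_j(\overline\varphi_i)=b_j$ for $1\leq j\leq n$.

\emph{The relations.} Let $1\leq j\leq D$. By Vandermonde's determinant there are integers $m_1,\dots,m_{D+1}$, depending on $j$, such that for $0\leq e\leq D$ the number $\kappa_e=\sum_am_a(-a)^{-e}$ is non-zero exactly when $e=j$. Choose a finite $F$-stable set of non-zero vectors $\lambda\in\ZZ^{I_0}$ spanning the space of linear relations $\sum_i\lambda_ip_j(\overline\varphi_i)=0$ in $A_j$. For each pair $(j,\lambda)$ we want to impose
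\begin{equation}\label{eq:PTE}
\prod_{\lambda_im_a>0}\bigl(\varphi_i^{[a]}\bigr)^{\lambda_im_a}=\prod_{\lambda_im_a<0}\bigl(\varphi_i^{[a]}\bigr)^{-\lambda_im_a}.
\end{equation}
Both sides have the same positive degree, because $\kappa_0=0$. For each $(i,a)$, add $|\lambda_im_a|$ new indices $c$, each with the relation $\varphi_c=\varphi_i^{[a]}$. Add one more index $b$ with two relations $\varphi_b=\prod_c\varphi_c^{[1]}$, where $c$ runs through the new indices belonging to one side of \eqref{eq:PTE}.

A non-zero vector in one of the resulting cones has support either $\{c,i\}$, or $b$ together with a non-empty set of indices from one side. This support determines the relation. So we have a product system, and $F$ acts on it.

Let $A'$ be its ring. Eliminating the new indices leaves exactly the identities \eqref{eq:PTE}. These are equivalent to $\kappa_e\sum_i\lambda_ip_e(\varphi_i)=0$ for all $e\geq1$. Thus $A'$ is generated by the $p_e(\varphi_i)$ with $i\in I_0$ and $e\leq n_i$, subject to the chosen linear relations $\sum_i\lambda_ip_j(\varphi_i)=0$ and to some relations of weight $>D$. Since $A_{>D}=0$, the rule $\varphi_i\mapsto\overline\varphi_i$ defines an equivariant graded morphism $\theta:A'\to A$. It is surjective, because the last coordinates of the elements of $S_n$ span $A_n$.

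\emph{Injectivity in weight $j\leq D$.} We argue by induction and identify $A'_e$ with $A_e$ for $e<j$. Let $L_j\subset A'_j$ be the span of the $p_j(\varphi_i)$, $i\in I_0$. By the choice of the vectors $\lambda$, the map $\theta$ is injective on $L_j$. It remains to see that $L_j$ contains $A'_eA'_{j-e}$ for $0<e<j$. For $i=(b_1,\dots,b_{j-1})\in S_{j-1}$, Newton's identities say that $p_j(\varphi_i)/j$ is the coefficient of $z^j$ in
\begin{equation*}
\exp\Bigl(-\sum_{0<e<j}b_ez^e/e\Bigr)\in A'[[z]].
\end{equation*}
This coefficient defines a polynomial map $A_1\times\dots\times A_{j-1}\to A'_j/L_j$ of degree $\leq j$. It vanishes on $S_{j-1}$, hence identically. Its quadratic part $\sum_eb_eb_{j-e}/(2e(j-e))$ then vanishes too, and polarization gives the claim.

\emph{Weights above $D$.} The ring $A'$ is generated in weights $\leq D$, and we now know that it vanishes in weights $s+1,\dots,2s$. So it is generated in weights $\leq s$. Any monomial of weight $>2s$ in such generators has a factor of weight between $s+1$ and $2s$. Hence $A'_{>s}=0$, and $\theta$ is an isomorphism.
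\end{proof}

\subsection{Construction of the perverse sheaf}

\begin{lemma}\label{lem:division}
Let $q_1,\dots,q_k$ be monic polynomials of positive degree over a commutative ring $R$, and put $R'=R[y_1,\dots,y_k]/(q_1(y_1),\dots,q_k(y_k))$. A polynomial $\varphi\in R[t]$ is divisible by $\prod_l(t-y_l)$ in $R'[t]$ if and only if it is divisible by $\prod_lq_l$ in $R[t]$.
\end{lemma}

\begin{proof}
One direction holds because $t-y_l$ divides $q_l$. Conversely, if $\prod_l(t-y_l)$ divides $\varphi$, then $\varphi(y_k)=0$, so $\varphi=q_k\varphi'$ with $\varphi'\in R[t]$. Write $q_k=(t-y_k)q$. As a polynomial in $y_k$, the factor $q$ is monic of degree $\deg q_k-1$. Cancelling $t-y_k$, we find that $\prod_{l<k}(t-y_l)$ divides $q\varphi'$. Taking the coefficient of $y_k^{\deg q_k-1}$ shows that it divides $\varphi'$ over the ring generated by $y_1,\dots,y_{k-1}$. We conclude by induction on $k$.
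\end{proof}

\begin{proposition}\label{prop:toric}
Let $A$ be the ring of a product system with an action of $F$. There exist a smooth connected variety $U$ with an action of $F$, and an equivariant simple perverse sheaf $P$ of geometric origin with support $U$, such that $\Def_P$ is a stabilization of the functor pro-represented by the completion of $A\otimes\CC$ at the origin.
\end{proposition}

\begin{proof}
Let $C=\PP^1\setminus\{0,1,\infty\}$. Let $\LL_n$ be the $(n-1)$-th symmetric power of the first cohomology of the Legendre family over $C$. It is irreducible of rank $n$, and its monodromy at $0$ is a single unipotent Jordan block. For a deformation over $R$, let $\varphi\in R[t]$ be the characteristic polynomial of the logarithm of the monodromy at $0$. By Nakayama's lemma the fiber is $R[s]/(\varphi(s))$, with this logarithm acting as $s$.

The loop around $0$ is a free generator of $\pi_1(C)$, and the characteristic polynomial map is smooth at a regular matrix. So $\varphi$ defines a formally smooth morphism $\Def_{\LL_n}\to\widehat{\CC^n}$. For each $n$ we fix a decomposition of $\Def_{\LL_n}$ as the product of $\widehat{\CC^n}$ and a formal affine space.

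Let $\LL=\boxtimes_{i\in I}\LL_{n_i}$ on $C^I$. It is irreducible and $F$-equivariant. The map $\prod_i\Def_{\LL_{n_i}}\to\Def_\LL$ has a smooth source and is bijective on tangent spaces, by the Künneth formula. It is therefore an isomorphism. Hence $\Def_\LL$ is a stabilization of the functor of families of monic polynomials $\varphi_i\equiv t^{n_i}\pmod{\mm_R}$.

The cones of the relations and their faces form an $F$-stable smooth fan in the positive orthant of $\RR^I$. The coordinates $z_i$ of $\Gm^I$ extend to regular functions on the associated toric variety. Let $U$ be the open subset where all $z_i\neq1$. It meets every torus orbit, and $j:C^I\to U$ is the complement of a normal crossing divisor. Put $P=j_{!*}\LL[|I|]$. It suffices to prove that a deformation $\LL_R$ of $\LL$ satisfies the condition of \eqref{eq:subfunctor} if and only if its polynomials $\varphi_i$ satisfy the relations.

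We use the description of perverse sheaves at a normal crossing with $k$ branches \cite{GGM}. Iterated nearby and vanishing cycles give jointly faithful exact functors $\Psi_J$ to vector spaces, for $J\subset\{1,\dots,k\}$. On the intermediate extension of a local system with unipotent monodromies $\exp N_l$, the value of $\Psi_J$ is the image of $N_J=\prod_{l\in J}N_l$. So \eqref{eq:subfunctor} asks that, at each boundary point and for each $J$, the $\CC$-rank of $N_J$ on $\LL_R$ be $\dim R$ times its rank on $\LL$. By Gaussian elimination over $R$, this means that the cokernel of $N_J$ on $\LL_R$ is $R$-free.

It is enough to examine the orbits attached to the maximal cones. Consider the relation \eqref{eq:relation}. The loop around the $l$-th branch turns $a_l$ times around $z_{i_0}=0$ and once around $z_{i_l}=0$. Thus $N_l=a_ls_{i_0}+s_{i_l}$ on the fiber $\bigotimes_iR[s_i]/(\varphi_i(s_i))$. Put $t=s_{i_0}$, $y_l=-s_{i_l}/a_l$ and $q_l=\varphi_{i_l}^{[a_l]}$, and define $R'$ as in Lemma~\ref{lem:division}. Up to a free tensor factor, the cokernel of $N_J$ is
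\begin{equation*}
R'[t]/(g_J,\varphi_{i_0}),\qquad g_J=\prod_{l\in J}(t-y_l).
\end{equation*}
The module $R'[t]/(g_J)$ is $R$-free. The image of $\varphi_{i_0}$ in it vanishes modulo $\mm_R$, since $g_J$ divides $\prod_lq_l$ and $\prod_lq_l\equiv t^{n_{i_0}}\equiv\varphi_{i_0}$. So the cokernel is free if and only if $g_J$ divides $\varphi_{i_0}$. By Lemma~\ref{lem:division}, this holds for all $J$ if and only if $\prod_lq_l$ divides $\varphi_{i_0}$. Both are monic of the same degree, so this is the relation \eqref{eq:relation}.
\end{proof}

\section{Equivariant maps between Artin algebras}\label{sec:equivariant}

Let $B$ be a finite-dimensional commutative $\CC$-algebra with an action of $F$. For $R\in\Art$, the subalgebra
\begin{equation*}
R_B=\CC\oplus(B\otimes\mm_R)\subset B\otimes R
\end{equation*}
belongs to $\Art$ and carries an action of $F$.

\begin{proposition}\label{prop:points}
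Given positive integers $w_1,\dots,w_m$ and $d_1,\dots,d_r$, there exist $A$ and $F$ as in Proposition~\ref{prop:system} with the following property. Let $f_j=\sum_\mu c_{j,\mu}x^\mu\in\CC[x_1,\dots,x_m]$ be homogeneous of weight $d_j$ and without linear term, for $1\leq j\leq r$. Then there is an algebra $B$ as above such that, functorially in $R$,
\begin{equation*}
\Hom_{\mathrm{alg}}(A,R_B)^F=\{\xi\in(\mm_R)^m\mid f_1(\xi)=\dots=f_r(\xi)=0\}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $D\geq1$ bound the $w_i$ and the $d_j$. Choose pairwise distinct rational numbers $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_r$ in $(0,1/(D+1)]$. Choose $N>0$ such that $N$ and all the $N\alpha_i$, $N\beta_j$ are integers divisible by $2^D$. Put $F=(\ZZ/2)^N\rtimes\mathfrak S_N$. A character of $(\ZZ/2)^N$ is a vector $\omega\in\{\pm1\}^N$, and its \emph{mean} is the average of its entries. Let $\Omega_i$ and $\Theta_j$ be the sets of characters of mean $\alpha_i$ and $\beta_j$ respectively. Each of them is a single orbit of $\mathfrak S_N$.

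Let $\mathcal S$ be the polynomial ring over $\QQ$ with one variable $x_\omega$ of weight $w_i$ for each $i$ and each $\omega\in\Omega_i$. The group $(\ZZ/2)^N$ acts on $x_\omega$ through $\omega$, and $\mathfrak S_N$ permutes the variables. A monomial $x_{\omega_1}\cdots x_{\omega_k}$ with $\omega_l\in\Omega_{i_l}$ has \emph{degree} $k$, \emph{character} $\omega_1\cdots\omega_k$ and \emph{shape} $x_{i_1}\cdots x_{i_k}$. We call a monomial
\begin{itemize}
\item \emph{plain} if its weight is at most $D$ and all its divisors of degree $\geq2$ have a character of mean $0$;
\item \emph{critical of type $j$} if it has degree $\geq2$, weight $d_j$ and character in $\Theta_j$, and all its proper divisors are plain.
\end{itemize}
A critical monomial is not plain, since $\beta_j\neq0$.

For every $\tau\in\Theta_j$ and every shape $x_{i_1}\cdots x_{i_k}$ of weight $d_j$ with $k\geq2$, there is a critical monomial with this character and this shape. Indeed $k\leq D$, so the numbers
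\begin{equation*}
2^{-k}N\Bigl(1+\sum_l\alpha_{i_l}\sigma_l+\beta_j\sigma_1\cdots\sigma_k\Bigr),\qquad\sigma\in\{\pm1\}^k,
\end{equation*}
are non-negative integers with sum $N$. Form a $k\times N$ matrix in which each column $\sigma$ appears that many times, and let $\omega_1,\dots,\omega_k$ be its rows. Then $\omega_l$ has mean $\alpha_{i_l}$, the product of all the rows has mean $\beta_j$, and any other product of at least two distinct rows has mean $0$. After permuting the columns, the product of all the rows is $\tau$.

For $\tau\in\Theta_j$, let $\varrho_\tau\in\mathcal S$ be the sum, over all these shapes, of the average of the critical monomials with that shape and with character $\tau$. Define
\begin{equation*}
A=\mathcal S/\bigl(\mathcal S_{>D}+(\varrho_\tau)_\tau\bigr).
\end{equation*}
This algebra and its action of $F$ depend only on the weights.

Now consider the complex vector space with basis the plain monomials and symbols $z_\tau$, $\tau\in\bigcup_j\Theta_j$. Map $\mathcal S\otimes\CC$ linearly to it as follows. A plain monomial goes to itself. A critical monomial of shape $x^\mu$ and character $\tau\in\Theta_j$ goes to $c_{j,\mu}z_\tau$. Every other monomial goes to $0$. The kernel is $F$-stable and lies in the span of the non-plain monomials. A proper multiple of a non-plain monomial is neither plain nor critical, so the kernel is an ideal. Let $B$ be the quotient algebra.

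For $\omega\in\Omega_i$, the $\omega$-eigenspace of $B$ is the line spanned by $x_\omega$, because $\alpha_i$ differs from $0$, from $1$ and from the $\beta_j$. So the equivariant morphisms $\mathcal S\to R_B$ are exactly the maps
\begin{equation*}
x_\omega\longmapsto x_\omega\otimes\xi_i\quad(\omega\in\Omega_i),\qquad\xi\in(\mm_R)^m .
\end{equation*}
Such a morphism kills $\mathcal S_{>D}$ and sends $\varrho_\tau$ to $z_\tau\otimes f_j(\xi)$ for $\tau\in\Theta_j$. It factors through $A$ if and only if all the $f_j(\xi)$ vanish.
\end{proof}

\section{Application to representations of fundamental groups}\label{sec:application}

\subsection{Surfaces and unipotent monodromy}
The following lemma uses the slicing method of Kresch and Vistoli \cite{KV}.

\begin{lemma}\label{lem:surface}
Let $\VV$ be a local system with quasi-unipotent monodromy at infinity on a smooth connected quasi-projective variety $X$. There is a morphism $X'\to X$ from a smooth quasi-projective surface which is an isomorphism on $\pi_1$, and such that the pull-back of $\VV$ has unipotent monodromy at infinity.
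\end{lemma}

\begin{proof}
Take a smooth projective compactification $\overline X$ with simple normal crossing boundary $\bigcup_iD_i$. Choose $e>0$ such that the $e$-th powers of the local monodromies are unipotent. Let $\mathcal X\to\overline X$ be the stack of $e$-th roots of the $D_i$, with tautological line bundles $\mathcal M_i$. Its stabilizers act faithfully on the fibers of $\bigoplus_i\mathcal M_i$. Let $\mathcal Y\to\mathcal X$ be the projective bundle of $(\mathcal O\oplus\bigoplus_i\mathcal M_i)^{\oplus3}$.

Every eigenspace of a non-trivial element of a stabilizer has codimension at least $3$. So the points of $\mathcal Y$ with non-trivial stabilizer form a closed subset of codimension at least $3$. The coarse space of $\mathcal Y$ is projective, because a power of $\mathcal O(1)$ descends to a line bundle that is relatively ample over $\overline X$. A general linear section of dimension $2$ avoids the above subset, is smooth, and is transverse to the boundary strata. Let $X'$ be its part over $X$.

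The Lefschetz theorem for general linear sections of smooth quasi-projective varieties \cite[II.5.1]{GMac} gives $\pi_1(X')\simeq\pi_1(\mathcal Y|_X)\simeq\pi_1(X)$. A loop around a boundary component of $X'$ maps to the $e$-th power of a loop around some $D_i$.
\end{proof}

\subsection{The group $GL_n(B)\rtimes F$}
Let $X$, $F$ and $\VV$ be as in Theorem~\ref{thm:transfer}, with $\VV$ of rank $n$. Embed $F$ in some $SL_k(\CC)$ and put $X_0=(X\times SL_k)/F$. This is a smooth affine variety. As $SL_k(\CC)$ is simply connected, $\Gamma=\pi_1(X_0)$ is an extension of $F$ by $\pi_1(X)$. We write $\bar\gamma$ for the image in $F$ of $\gamma\in\Gamma$. The pull-back of $\VV$ descends to a local system $\VV_0$ on $X_0$, with monodromy $\rho_0:\Gamma\to GL_n(\CC)$. For $B$ as in \S~\ref{sec:equivariant}, define
\begin{equation}\label{eq:rho}
G=GL_n(B)\rtimes F,\qquad\rho:\Gamma\to G(\CC),\quad\rho(\gamma)=(\rho_0(\gamma),\bar\gamma).
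\end{equation}
Let $\Def_\rho$ be the functor pro-represented by $\Ohat_\rho$. An element of $\Def_\rho(R)$ takes values in $GL_n(R_B)\rtimes F$. Its restriction to $\pi_1(X)$ is a deformation of $\VV$ over $R_B$. The class of this deformation is fixed by $F$, acting simultaneously on $\Def_\VV$ and on $R_B$.

\begin{lemma}\label{lem:smooth}
The morphism of functors $\Def_\rho(R)\to\Def_\VV(R_B)^F$ is formally smooth.
\end{lemma}

\begin{proof}
Let $R\to R'$ be surjective, and let $\mathfrak a$ be the kernel of $R_B\to R'_B$. Take $\rho'\in\Def_\rho(R')$ and a fixed class over $R_B$ lifting the class of $\rho'$. Represent this class by a homomorphism $\sigma:\pi_1(X)\to GL_n(R_B)$ that lifts $\rho'|_{\pi_1(X)}$. Let $\widetilde\Gamma$ be the group of pairs $(\gamma,g)$, where $\gamma\in\Gamma$ and $g\in GL_n(R_B)\rtimes F$ is a lift of $\rho'(\gamma)$ satisfying
\begin{equation*}
g\,\sigma(\delta)\,g^{-1}=\sigma(\gamma\delta\gamma^{-1})\qquad\text{for all }\delta\in\pi_1(X).
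\end{equation*}
Since the class of $\sigma$ is fixed, for each $\gamma$ this equation has a solution $g$ above $\bar\gamma$. By Schur's lemma its reduction differs from $\rho'(\gamma)$ by a scalar, which we can correct. By Schur's lemma again, $\widetilde\Gamma$ is an extension of $\Gamma$ by $1+\mathfrak a$.

The graph of $\sigma$ is a normal subgroup of $\widetilde\Gamma$. The quotient is an extension of the finite group $F$ by the uniquely divisible abelian group $1+\mathfrak a$, so it splits. The preimage of a splitting is the graph of a homomorphism on $\Gamma$ that lifts $\rho'$ and extends $\sigma$.
\end{proof}

\subsection{Proof of the classification}
The last lemma serves to remove smooth factors, and to pass from real to complex variations.

\begin{lemma}\label{lem:factor}
Let $O$ and $O'$ be complete noetherian local $\CC$-algebras with residue field $\CC$. If $O\mathbin{\widehat\otimes}O'$ is weighted-homogeneous, then so is $O$.
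\end{lemma}

\begin{proof}
By Zariski's lemma \cite[Theorem~30.1]{Matsumura}, a derivation of $O$ that does not preserve $\mm_O$ splits off a power series variable. Moving such variables to $O'$, we may assume that every derivation of $O$ preserves $\mm_O$.

Let $\delta$ be the Euler derivation of $O\mathbin{\widehat\otimes}O'$. For a linear form $\ell$ on $O'/\mm_{O'}^2$, the map $(\mathrm{id}\otimes\ell)\circ\delta|_O$ is a derivation of $O$, so it preserves $\mm_O$. Hence the linear part of $\delta$ preserves the subspace $\mm_O/\mm_O^2$ of the cotangent space. Taking for $\ell$ the augmentation, we get a derivation of $O$ whose eigenvalues on $\mm_O/\mm_O^2$ are positive integers. Its semisimple parts on the algebras $O/\mm_O^k$ are compatible derivations. Their eigenspaces exhibit $O$ as the completion of a finitely generated positively graded algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
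The implication $(3)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(1)$. View the Hodge representation $\rho$ as a representation into the real group $\operatorname{Res}_{\CC/\RR}G$. It is the monodromy of the real VHS with complexification $\VV\oplus\overline\VV$, and Lefèvre's theorem applies. The complexified local ring is $\Ohat_\rho\mathbin{\widehat\otimes}\Ohat_{\overline\rho}$, which has $O$ as a factor. Apply Lemma~\ref{lem:factor}.

$(1)\Rightarrow(3)$. Take a presentation \eqref{eq:cone} with $m$ minimal, so that the $f_j$ have no linear term. Let $A$, $F$ and $B$ be given by Proposition~\ref{prop:points}. Propositions~\ref{prop:system} and~\ref{prop:toric} and Theorem~\ref{thm:transfer} give an equivariant irreducible local system $\VV$ of geometric origin on some $X$, with an equivariant isomorphism $\Def_\VV\simeq\Hom_{\mathrm{alg}}(A,-)\times\widehat E$. Therefore
\begin{equation*}
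\Def_\VV(R_B)^F\simeq\Hom(O,R)\times\bigl((E\otimes B)^F\otimes\mm_R\bigr).
\end{equation*}
This functor is pro-represented by a power series ring over $O$. By Lemma~\ref{lem:smooth}, $O$ occurs at the representation $\rho$ of \eqref{eq:rho}.

The group $G$ acts faithfully on $B^n\oplus\CC[F]$. The corresponding local system is $(\VV_0\otimes\mathbb B)\oplus\mathbb F$, where $\mathbb B$ and $\mathbb F$ have fibers $B$ and $\CC[F]$ and monodromy factoring through $F$. It is of geometric origin. Give $\VV_0$ a polarizable complex VHS, indexed to have weight $0$, and give $\mathbb B$ and $\mathbb F$ the Hodge type $(0,0)$. Then $\ad_\rho=\End(\VV_0)\otimes\mathbb B$ is a sub-VHS of the endomorphisms.

Finally apply Lemma~\ref{lem:surface} to $\VV_0\oplus\mathbb F$ on $X_0$. This changes neither $\Gamma$ nor $\Ohat_\rho$. The loops at infinity now have trivial image in $F$ and act unipotently on $\VV_0$, so $\rho$ is a Hodge representation. The surface was built from $A$ and $F$ alone, so it depends only on the weights.
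\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
If $A$ is graded, apply Propositions~\ref{prop:system} and~\ref{prop:toric}, Theorem~\ref{thm:transfer} and Lemma~\ref{lem:surface} with $F$ trivial. We get an irreducible local system of geometric origin on a surface, with unipotent monodromy at infinity, whose deformation ring is a power series ring over $A\otimes\CC$.

Conversely, if $A\otimes\CC$ occurs, it has a positive grading by Theorem~\ref{thm:main}. Such a grading is a complex cocharacter of the linear algebraic $\QQ$-group $\operatorname{Aut}(A)$, with positive weights on the maximal ideal. After conjugation it takes values in a maximal torus defined over $\QQ$. Its Galois conjugates commute with each other and also have positive weights on the maximal ideal. Their product is defined over $\QQ$ and gives the required grading of $A$.
\end{proof}

\subsection{Consequences}\label{sec:consequences}

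\begin{enumerate}
\item Up to smooth factors, no property of singularities that holds at all Hodge representations is stronger than weighted homogeneity. For instance, every Brieskorn singularity $x_1^{a_1}+\dots+x_m^{a_m}=0$ occurs, and so does the affine cone over every projective scheme.

\item Nothing is gained by restricting to real variations, apart from the existence of a real structure. Indeed, if the $f_j$ are real then $B$ is defined over $\RR$. The polarization of $\VV_0$ then defines a hermitian form on $B^n$ with values in $B$. Its unitary group, extended by $F$, is a real form of $G$ containing the image of $\rho$. So $O$ also occurs under the exact hypotheses of Lefèvre's theorem.

\item Let $O$ be weighted-homogeneous and defined over $\QQ$. By Theorem~\ref{thm:GL}, each truncation $O/\mm_O^k$ occurs at an irreducible representation of geometric origin into some $GL_n$. In particular, character varieties of smooth quasi-projective surfaces have generically non-reduced components, with any positively graded Artin $\QQ$-algebra as transversal ring.

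\item Theorem~\ref{thm:main} fails if $G$ must be defined over $\overline\QQ$, for example if it is connected reductive. Suppose that the cone over a smooth plane cubic occurs at $\rho$ for such a group. By Artin approximation the isomorphism of germs can be taken analytic. So at every singular point near $\rho$, the tangent cone is the product of the cubic cone and a vector space. Some of these points are defined over $\overline\QQ$, because $\Hom(\pi_1(X,x),G)$ is. The $j$-invariant of the cubic is therefore algebraic. In contrast, a single surface gives all the cubic cones when $G$ is allowed to vary.
\end{enumerate}

\end{document}
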